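\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathbb{D}}
\begin{document}
\title{Optimal width of the domain of control for time-delay feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extended time-delay autosynchronization (ETDAS) often stabilizes a periodic orbit only in a narrow window of feedback gains. We determine, up to a constant factor, the widest window in which a prescribed rate of convergence can be achieved. The answer is an explicit function of the Floquet multipliers of the uncontrolled orbit. It is an upper bound for every periodic feedback matrix, and it is attained with one input and one measured signal for generic orbits of dissipative or conservative systems. For highly unstable orbits the width obeys a power law whose exponent does not depend on the memory parameter. We also show that a domain of control can have any number of holes and isolated islands, which settles a question raised by Bleich and Socolar.
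\end{abstract}

\section{Introduction}

An unstable periodic orbit can often be stabilized by comparing the present state of a system with its state one period earlier. This scheme, due to Pyragas \cite{Pyragas}, needs no reference trajectory, and its control signal vanishes on the orbit. Its extension, ETDAS \cite{SSG}, uses all earlier periods, with geometric weights set by a memory parameter $R$.

Bleich and Socolar \cite{BS} reduced the linear stability problem for ETDAS to counting the zeros of an analytic function, and used this test to map the domain of control of a driven pendulum. They remarked that the range of successful gains is often narrow. They also left open whether the domain can have holes, or islands that are not attached to a regime where the orbit is stable without control. Their test decides whether a given controller works. It does not tell how large or how complicated the domain can be.

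Later general results concern mainly the existence of a stabilizing gain. A driven orbit with an odd number of real multipliers above one cannot be stabilized \cite{NU}. For autonomous orbits this restriction fails \cite{Fiedler} and is replaced by weaker ones \cite{HA,dWS}. The strongest positive result known to us is due to Sieber \cite{Sieber}: a generic autonomous orbit can be stabilized by a pulsed periodic gain if $R$ is close enough to one. That theorem does not prescribe the rate of convergence or estimate the width of the window. Widths have been calculated by taking the Floquet exponent to be linear in the gain, which is exact for diagonal feedback and otherwise an approximation \cite{Just,HS}.

Complex analysis yields sharp robustness bounds for time-invariant plants and controllers \cite{Tannenbaum}, and for delayed control of fixed points of maps \cite{DKS}. Such bounds do not automatically extend to periodic coefficients. Indeed, periodic controllers can exceed the time-invariant gain margin \cite{KPT}.

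Here we prove a bound on the width of the window that holds for all periodic feedback matrices, of any rank and size, and we construct controllers that attain it up to a constant factor. For example, take a dissipative driven oscillator with one degree of freedom and a large negative multiplier $\mu$. If perturbations are to shrink by a factor $\rho$ per period, the best possible relative width is of order $|\mu|^{-(1-\rho)/(2\rho)}$. The same tools produce holes and islands.

All statements concern Floquet multipliers. We do not treat noise, latency or basins of attraction, and we place no limit on the amplitude of the feedback matrix.

\section{Stability Analysis}

Near an orbit of period $\tau$ in $N\ge2$ dimensions, the deviation $y$ obeys
\begin{equation}\label{lin}
\dot y=J(t)y+\gamma M(t)\Big[y(t)-(1-R)\sum_{k\ge1}R^{k-1}y(t-k\tau)\Big].
\end{equation}
Here $J$ and $M$ are real, continuous, $\tau$-periodic matrices, $\gamma$ is the gain, and $0\le R<1$. In Ref.~\cite{BS}, $M=b(t)n^T$, where $b$ describes the actuator and the constant vector $n$ selects the measured signal. We allow any $M$.

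For a mode with $y(t+\tau)=y(t)/z$ and $R|z|<1$, the bracket equals $h(z)y(t)$, where
\[
h(z)=\frac{1-z}{1-Rz},\qquad h(h(z))=z .
\]
Let $U(s)$ be the monodromy matrix of $\dot y=(J+sM)y$. It is an entire function of $s$. The multipliers of Eq.~(\ref{lin}) of modulus greater than $R$ are the reciprocals of the zeros in $R|z|<1$ of \cite{BS,Hale}
\begin{equation}\label{g}
g_\gamma(z)=\chi(\gamma h(z),z),\qquad \chi(s,z)=\det[I-zU(s)] .
\end{equation}
Let $\mu_1,\dots,\mu_N$ be the eigenvalues of $U_0=U(0)$, and put
\[
\chi_0(z)=\det(I-zU_0),\qquad d=\chi_0(1),\qquad D=\det U_0>0 .
\]
Then $g_\gamma(0)=1$ and $g_\gamma(1)=d$. By Liouville's formula, $\det U(s)=De^{\alpha s}$ with $\alpha$ real.

Set $\sigma=0$ for a driven system. Set $\sigma=1$ for an autonomous one, where $\mu_1=1$ and the zero at $z=1$ represents a time shift. Fix $\rho\in(R,1)$ and let $\D$ be the closed disc $|z|\le1/\rho$. We say that $\gamma$ \emph{achieves rate $\rho$} if $g_\gamma(z)/(1-z)^\sigma$ has no zero in $\D$, so that all nontrivial multipliers have modulus less than $\rho$. A \emph{window of relative width} $w\in(0,1]$ is a closed interval, with endpoints $\gamma_0\ne0$ and $(1+w)\gamma_0$, in which every gain achieves rate $\rho$.

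A driven orbit with $d\le0$ has no window, since $g_\gamma$ then vanishes in $(0,1]$. This is the odd-number limitation \cite{NU}. We therefore assume $d>0$ when $\sigma=0$. Define
\[
\beta_\pm=\frac{2(N-1)\rho}{1\mp\rho},\qquad P(w)=\prod_{j=1}^N\big(|1-\mu_j|+w\big),
\]
and let $w_*\in(0,1]$ be given by
\begin{align}
&w_*=\min\Big\{d^{-1/\beta_+},\ d^{1/\beta_-},\ \min_j|1-\mu_j|\Big\}&&(\sigma=0),\label{w0}\\
&w_*^{\beta_+}P(w_*)=1&&(\sigma=1).\label{w1}
\end{align}
The central result has two parts.

\medskip\noindent
\textbf{(A)} \emph{For all $J$ and $M$, every window has relative width $w\le Cw_*$, where $C$ depends only on $N$, $R$ and $\rho$.}

\medskip\noindent
\textbf{(B)} \emph{Suppose that we are given either}
\begin{itemize}
\item[(i)] \emph{an actuator $b(t)$ such that the vectors $U_0^jb(0)$, $0\le j<N$, span $\mathbb R^N$, or}
\item[(ii)] \emph{a constant vector $n$ such that the vectors $(U_0^T)^jn$, $0\le j<N$, span $\mathbb R^N$.}
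\end{itemize}
\emph{Then the other factor in $M=bn^T$ can be chosen, smooth and periodic, so that there is a window of relative width $cw_*$. Here $c>0$ depends only on $N$, $R$, $\rho$ and an upper bound for $D$.}

\medskip
Conditions (i) and (ii) are generic, and (i) is the hypothesis of Ref.~\cite{Sieber}. Dissipative and conservative systems have $D\le1$. For them the optimal width thus equals $w_*$ up to constants that do not depend on the system or the orbit.

The rest of this section proves (A). The symbols $C$ and $O(1)$ stand for bounds that depend only on $N,R,\rho$ and may change from line to line. We use Harnack's inequality: a nonnegative harmonic function $\psi$ in the interior of $\D$ satisfies
\begin{equation}\label{harnack}
\frac{1-\rho|\zeta|}{1+\rho|\zeta|}\,\psi(0)\le\psi(\zeta)\le\frac{1+\rho|\zeta|}{1-\rho|\zeta|}\,\psi(0).
\end{equation}

\paragraph{1. Averaging over the window.}
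By rescaling $M$ we take $\gamma_0=1$. At the cost of a factor $4$ we take $w\le1/4$. Write $\gamma=1+(1-R)x$, so that all $x\in[0,w]$ give gains in the window. The idea is to vary $x$ while holding the argument of $U$ fixed.

The set $\Delta=h(\D)$ is a closed disc with real center, and it contains $h(1)=0$. For $\zeta\in\D$, convexity gives $h(\zeta)/\gamma\in\Delta$. Hence the solution $z$ of $\gamma h(z)=h(\zeta)$ lies in $\D$. Explicitly,
\begin{equation}\label{z}
z=\frac{\zeta+xa}{1+xa},\qquad 1-z=\frac{1-\zeta}{1+xa},\qquad a=1-R\zeta ,
\end{equation}
where $\operatorname{Re}a\ge1-R/\rho>0$ and $|a|\le2$. Let $\lambda_j$ be the eigenvalues of $U(h(\zeta))$. The function
\begin{equation}\label{F}
F_x(\zeta)=(1+xa)^{N-\sigma}\frac{g_\gamma(z)}{(1-z)^\sigma}
=\frac{1}{(1-\zeta)^{\sigma}}\prod_{j}\big[1-\zeta\lambda_j+xa(1-\lambda_j)\big]
\end{equation}
is analytic and has no zeros on $\D$. Consequently
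\[
v(\zeta)=\big\langle\log|F_x(\zeta)|\big\rangle,\qquad \langle\,\cdot\,\rangle=\frac1w\int_0^w\cdot\;dx,
\]
is continuous on $\D$ and harmonic inside. (This averaging is similar to that in Cartan's identity in value distribution theory \cite{Hayman}.)

For complex $A,B$, not both zero,
\begin{equation}\label{elem}
\log(|A|+w|B|)-\log(6e)\le\big\langle\log|A+xB|\big\rangle\le\log(|A|+w|B|).
\end{equation}
To check the lower bound, scale to $w=1$ and $|A|+|B|=1$. If $|B|\le1/3$, then $|A+xB|\ge1/3$. Otherwise $|A+xB|\ge|x-x_0|/3$ for some real $x_0$, and $\int_0^1\log|x-x_0|\,dx\ge-\log(2e)$.

Put $q_j=|1-\zeta\lambda_j|+w|1-\lambda_j|$. Applying (\ref{elem}) to each factor in (\ref{F}) gives
\begin{align}
v&=\sum_j\log q_j-\sigma\log|1-\zeta|+O(1)\qquad(\zeta\ne1),\label{vq}\\
\log|F_x|&\le v+C\qquad(0\le x\le w).\label{Fv}
\end{align}
The second relation extends to $\zeta=1$ by continuity.

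\paragraph{2. A lower bound on the boundary.}
The identities $(1-\zeta)\lambda=(1-\zeta\lambda)-(1-\lambda)$ and $1-\zeta=(1-\zeta\lambda)-\zeta(1-\lambda)$ imply
\begin{equation}\label{qlow}
q_j\ge\rho\,w\,|1-\zeta|\max(1,|\lambda_j|).
\end{equation}
Liouville's formula improves this for one of the factors. Let
\[
X(\zeta)=\prod_j\zeta\lambda_j=\zeta^NDe^{\alpha h(\zeta)} .
\]
If $m=\max_j|1-\zeta\lambda_j|\le1$, then $|X-1|\le(1+m)^N-1\le2^Nm$. So in all cases
\begin{equation}\label{qmax}
\max_jq_j\ge2^{-N}\min(1,|X-1|).
\end{equation}

Write $\log^-=\max(0,-\log)$. We claim that the mean of $\log^-|X-1|$ over $\partial\D$ is at most $C$, whatever the values of $D$ and $\alpha$. Let $\phi$ be the angle of $h(\zeta)$ about the center of $\Delta$. The measure $d\phi$ is comparable to arc length on $\partial\D$, and $\log|X|=A+B\cos\phi$ there, with $A$ and $B$ real.

If $|A|+|B|\le1$, then $|X-1|\le e+1$ on $\partial\D$. Since $X(0)=0$, Jensen's formula shows that the mean of $\log|X-1|$ is nonnegative. The mean of $\log^-|X-1|$ is therefore at most $\log(e+1)$.

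If $|A|+|B|>1$, use $|X-1|\ge\frac12\min(1,|A+B\cos\phi|)$. As above, $|A+B\cos\phi|$ is bounded below either by $1/3$ or by $|\cos\phi-x_0|/3$ with $x_0$ real. The integral of $\log^-|\cos\phi-x_0|$ is bounded uniformly in $x_0$, and the claim follows.

Now set
\[
\Lambda=(N-1)\log(1/w),\qquad u=v+\Lambda .
\]
In (\ref{vq}), use (\ref{qmax}) for the largest $q_j$ and (\ref{qlow}) for the others. This gives, on $\partial\D$,
\[
u\ge(N-1-\sigma)\log|1-\zeta|-\log^-|X-1|-C .
\]
On this circle $|1-\zeta|\ge|1-\rho\zeta|$, whose logarithm is integrable. So the negative part of $u$ has mean at most $C$. Taking Poisson integrals of the positive and negative parts of the boundary values, we obtain nonnegative harmonic functions $u_\pm$ with
\begin{equation}\label{split}
u=u_+-u_-,\qquad u_-(0)\le C .
\end{equation}

\paragraph{3. Comparison of $\zeta=0$ with $\zeta=1$.}
Since $F_0(0)=1$, Eq.~(\ref{Fv}) gives $u_+(0)\ge\Lambda-C$.

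For the opposite inequality, note that $z=0$ at the point $\zeta_x=-x/(1-Rx)$, and that $|\zeta_x|\le2w\le1/2$. Because $g_\gamma(0)=1$, we have $\log|F_x(\zeta_x)|=O(1)$. With the constant from (\ref{Fv}), the function $\psi_x=v+C-\log|F_x|$ is nonnegative and harmonic, and $\langle\psi_x(0)\rangle=C$. By (\ref{harnack}), $\psi_x(\zeta_x)\le3\psi_x(0)$. Hence $\langle v(\zeta_x)\rangle\le C$. Likewise $u_-(\zeta_x)\le C$, so $\langle u_+(\zeta_x)\rangle\le\Lambda+C$. Applying (\ref{harnack}) to $u_+$ gives
\[
u_+(0)\le\frac{1+2w}{1-2w}(\Lambda+C).
\]
As $w\Lambda$ is bounded, we conclude that $u_+(0)=\Lambda+O(1)$.

Now apply (\ref{harnack}) at $\zeta=1$ to both terms in (\ref{split}). The result is
\begin{equation}\label{key}
-\beta_-\log\frac1w-\frac{C}{1-\rho}\ \le\ v(1)\ \le\ \beta_+\log\frac1w+\frac{C}{1-\rho}.
\end{equation}
For later use, observe that all constants up to this point can be chosen independently of $\rho$ in the range $(1+R)/2\le\rho<1$. They require only positive lower bounds for $\rho$ and $1-R/\rho$.

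\paragraph{4. The uncontrolled multipliers.}
Let $\omega$ be complex with $|\omega|=w$. On $\partial\D$ we have $|1-\zeta|\ge1/\rho-1$, so (\ref{qlow}) gives $|1-(\zeta+\omega)\lambda_j|\le Cq_j$. By (\ref{vq}), the subharmonic function $\log|\chi(h(\zeta),\zeta+\omega)|-v(\zeta)$ is at most $C$ on $\partial\D$, and hence also at $\zeta=1$. That is, $|\chi_0(1+\omega)|\le Ce^{v(1)}$. Averaging the logarithm over $\arg\omega$ yields
\[
\prod_j\max(|1-\mu_j|,w|\mu_j|)\le Ce^{v(1)} .
\]
Since $|1-\mu|+w\le3\max(|1-\mu|,w|\mu|)$, it follows that
\begin{equation}\label{Pv}
P(w)\le Ce^{v(1)} .
\end{equation}

In the driven case $F_x(1)=\gamma^Nd$, so $v(1)=\log d+O(1)$. Then (\ref{key}) gives $w\le Cd^{-1/\beta_+}$ and $w\le Cd^{1/\beta_-}$. Dividing (\ref{Pv}) by $d=\prod_j|1-\mu_j|$ gives $w\le C|1-\mu_j|$ for every $j$.

In the autonomous case, (\ref{key}) and (\ref{Pv}) give $w^{\beta_+}P(w)\le C$. If $w\ge w_*$, the left side is at least $(w/w_*)^{\beta_+}$. This completes the proof of (A).

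\section{Design Procedures}

The proof of (B) consists of three tasks:
\begin{enumerate}
\item finding a class of functions $\chi$ that feedback can approximate;
\item choosing a member of this class for which Harnack's inequality is nearly an equality; and
\item checking stability across the window.
\end{enumerate}
In this section constants may also depend on an upper bound for $D$.

\paragraph{1. Realizable characteristic functions.}
Let $\Delta$ be any closed disc with real center that contains $0$. Call
\[
\tilde\chi(s,z)=1+c_1(s)z+\dots+c_{N-1}(s)z^{N-1}+D(-z)^N
\]
\emph{admissible} if the $c_j$ are analytic near $\Delta$ and real for real $s$, and if $\tilde\chi(0,z)=\chi_0(z)$. We claim that \emph{under (i) or (ii), the free factor of $M$ can be chosen so that the coefficients of $\chi$ are as close as desired to those of $\tilde\chi$, uniformly on $\Delta$.} We use short pulses, as in Refs.~\cite{Brunovsky,Sieber}, and combine them in a manner reminiscent of pulse design in magnetic resonance \cite{PK}.

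Assume (i) and write $b_0=b(0)$. For $k^Tb_0=0$ and small $z$,
\[
\det\big[I-zU_0(I+b_0k^T)\big]=\chi_0(z)\Big[1-\sum_{j\ge1}z^jk^TU_0^jb_0\Big].
\]
This is an affine function of $k$, and it is injective by (i). Its values are polynomials with constant term $1$ and leading term $D(-z)^N$. Both these polynomials and the allowed vectors $k$ form spaces of dimension $N-1$, so the map is a bijection. Since $k=0$ corresponds to $\chi_0$, we can write
\[
\tilde\chi(s,z)=\det\big[I-zU_0\big(I+s\,b_0k(s)^T\big)\big],
\]
where $k(s)$ is analytic near $\Delta$, is real for real $s$, and satisfies $k(s)^Tb_0=0$.

Approximate $k$ by a Taylor polynomial about the center of $\Delta$. In that polynomial replace $s$ by $(e^{\nu s}-1)/\nu$, with $\nu$ small and real. This shows that $k$ is a uniform limit on $\Delta$ of finite sums $\sum_ie^{\nu_is}k_i$, with $\nu_i$ and $k_i$ real and $k_i^Tb_0=0$. Choose a real vector $f$ with $f^Tb_0=1$. Then
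\[
e^{s\nu_ib_0f^T}\,e^{sb_0k_i^T}\,e^{-s\nu_ib_0f^T}=I+se^{\nu_is}b_0k_i^T ,
\]
and the product of these matrices over $i$ is $V(s)=I+sb_0\sum_ie^{\nu_is}k_i^T$. Thus $V(s)$ is a finite product of factors $\exp(sb_0\ell_j^T)$ with real vectors $\ell_j$.

Let $\ell(\theta)$ be a smooth function on $(0,1)$ made of disjoint scalar bumps of unit area multiplying the $\ell_j$, with the rightmost factor first in time. Put $n(t)=\delta^{-1}\ell(t/\delta)$ for $0<t<\delta$, and $n(t)=0$ for the rest of the period. In the variable $\theta=t/\delta$, the coefficient matrix during the pulses is $\delta J(\delta\theta)+s\,b(\delta\theta)\ell(\theta)^T$. It tends uniformly to $sb_0\ell(\theta)^T$ as $\delta\to0$. Hence $U(s)\to U_0V(s)$ uniformly on $\Delta$, as claimed.

Under (ii), apply the same algebra to the pair $(U_0^T,n)$ and use $\det(I-zU_0^TV)=\det(I-zU_0V^T)$. The matrix $V^T$ is a product of factors $\exp(s\ell_jn^T)$, which are produced by pulses in $b(t)$.

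In case (ii) we may also let $J$ and $\tilde\chi$ depend continuously on a parameter $r$ in a compact interval, with $n$ and the neighborhood of $\Delta$ fixed. A partition of unity in $r$ then gives one finite sum with smooth coefficients $k_i(r)$. The approximation is uniform in $r$, and $b(r,t)$ is smooth.

\paragraph{2. The target function.}
Take $\Delta=h(\D)$ and $\varepsilon=w_*/2$. Put $H=d$ if $\sigma=0$, and $H=\max(1,P(\varepsilon))$ if $\sigma=1$. By (\ref{w0}) and (\ref{w1}),
\begin{equation}\label{H}
\varepsilon^{\beta_-}<H<\varepsilon^{-\beta_+},\qquad P(\varepsilon)\le2^NH .
\end{equation}
Let $L=(N-1)\log(1/\varepsilon)$. By the first relation there is a $\kappa\in(-\rho,\rho)$ with $2L\kappa/(1-\kappa)=\log H$. Define
\[
E(\zeta)=\exp\frac{2L\kappa\zeta}{1-\kappa\zeta},\qquad G(\zeta)=(1-\zeta)^\sigma E(\zeta).
\]
Then $G(0)=1$, $G(1)=d$ and $E(1)=H$. Since $\operatorname{Re}[2\xi/(1-\xi)]>-1$ for $|\xi|<1$,
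\begin{equation}\label{E}
|E|>\varepsilon^{N-1}\quad\text{on }\D .
\end{equation}

Let $S$ be the Taylor polynomial of $1/G$ at $0$ of order $N-2$. For $|\zeta|\le\varepsilon\le1/2$ we have $|1/G|\le2e^{4L\varepsilon}\le C$. By Cauchy's estimate, the $j$th coefficient of $S$ is at most $C\varepsilon^{-j}$ in modulus. Thus $|S|\le C$ for $|\zeta|\le\varepsilon$, and $|S|\le C\varepsilon^{2-N}$ on $\D$.

The function $Q=(1-GS)/\zeta^{N-1}$ is analytic near $\D$. By (\ref{E}), $|Q/E|\le C\varepsilon^{1-N}$ on $\partial\D$, and therefore throughout $\D$. Set
\[
Y(\zeta,z)=G(\zeta)S(\zeta-z)+(\zeta-z)^{N-1}\big[Q(\zeta)-Dz\big].
\]
As a polynomial in $z$, $Y$ has constant term $1$ and leading term $D(-z)^N$. Also $Y(\zeta,\zeta)=G(\zeta)$. The estimates above give
\begin{equation}\label{Y}
|Y(\zeta,z)|\le C|E(\zeta)|\qquad(\zeta\in\D,\ |z-\zeta|\le\varepsilon).
\end{equation}

It remains to match the uncontrolled orbit at $\zeta=1$. The polynomial $\chi_0(z)-Y(1,z)$ has degree at most $N-1$ and vanishes at $z=0$ and $z=1$. So
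\[
\chi_0(z)-Y(1,z)=\sum_{j=1}^{N-1}B_j(1-z)^j,\qquad\sum_jB_j=0 .
\]
For $|z-1|\le\varepsilon$ we have $|\chi_0(z)|\le2^NP(\varepsilon)\le CH$. Together with (\ref{Y}) and Cauchy's estimate, this gives $|B_j|\le CH\varepsilon^{-j}$. Define $\tilde\chi$ by
\begin{equation}\label{target}
\tilde\chi(h(\zeta),z)=Y(\zeta,z)+\frac{E(\zeta)}{H}\sum_{j=1}^{N-1}B_j\,\zeta^{N-1-j}(\zeta-z)^j .
\end{equation}
The added term has degree less than $N$ in $z$, vanishes at $z=0$, and makes the total equal to $\chi_0$ at $\zeta=1$. Hence $\tilde\chi$ is admissible. The right side of (\ref{target}) also obeys the bound (\ref{Y}), and it equals $G(\zeta)$ at $z=\zeta$. By the Schwarz lemma,
\begin{equation}\label{schwarz}
|\tilde\chi(h(\zeta),z)-G(\zeta)|\le C|E(\zeta)|\,\frac{|z-\zeta|}{\varepsilon}\qquad(|z-\zeta|\le\varepsilon).
\end{equation}

\paragraph{3. Stability across the window.}
Let $w=c\varepsilon$ with $c$ small. Take $1/(1+w)\le\gamma\le1$ and $z\in\D$. By convexity of $\Delta$, $\gamma h(z)=h(\zeta)$ for some $\zeta\in\D$. Equation (\ref{z}) now holds with $|x|\le w/(1-R)\le1/4$, and it gives
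\[
|z-\zeta|\le4|x|\,|1-\zeta|,\qquad|1-\zeta|\ge\tfrac12|1-z| .
\]
Choose $c$ so small that $|z-\zeta|\le\varepsilon$ and the right side of (\ref{schwarz}) is at most $|G(\zeta)|/2$. This choice depends only on $N,R,\rho$ and the bound for $D$. Then $\tilde g_\gamma(z)=\tilde\chi(\gamma h(z),z)$ satisfies
\[
\left|\frac{\tilde g_\gamma(z)}{(1-z)^\sigma}\right|\ge\frac{\varepsilon^{N-1}}{4}\quad\text{on }\D .
\]
By the first task we can choose $M$ so that $|g_\gamma-\tilde g_\gamma|/|1-z|^\sigma<\varepsilon^{N-1}/4$ on $\partial\D$ for all these $\gamma$. The difference $g_\gamma-\tilde g_\gamma$ vanishes at $z=1$, so the maximum principle extends this inequality to $\D$. Therefore $g_\gamma/(1-z)^\sigma$ has no zero in $\D$, and (B) is proved.

\section{An Example: Dissipative Oscillators}

Suppose that $D\le1$ and that the nontrivial multipliers stay a fixed distance from $+1$. Let $\Omega=\prod_j\max(1,|\mu_j|)$ be the total expansion per period. Then $d$ is comparable to $\Omega$ in the driven case, and $P(w)$ is comparable to $w\Omega$ in the autonomous case. Under (i) or (ii), the optimal relative width is therefore of order
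\begin{equation}\label{power}
\Omega^{-\frac{1-\rho}{2(N-1)\rho}}\quad\text{(driven)},\qquad
\Omega^{-\frac{1-\rho}{1+(2N-3)\rho}}\quad\text{(autonomous)}.
\end{equation}
For an orbit of the damped driven pendulum with multiplier $\mu<-1$, this is $|\mu|^{-(1-\rho)/(2\rho)}$. For a saddle orbit of a three-dimensional flow it is $|\mu|^{-(1-\rho)/(1+3\rho)}$. The exponents do not contain $R$. Memory can help greatly when $M$ is fixed, as it does in Ref.~\cite{BS}. Once $M$ is optimized at a given rate, however, any fixed $R<\rho$ changes the width by at most a factor independent of the orbit.

The bound can also be read as a limit on speed. By the remark after (\ref{key}), any driven orbit with a window of relative width $w$ at a rate $\rho\ge(1+R)/2$ satisfies
\begin{equation}\label{trade}
(1-\rho)\log d\le2(N-1)\log(1/w)+C(N,R).
\end{equation}
At a fixed tolerance in the gain, the convergence time that can be guaranteed must grow at least in proportion to $\log d$.

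We turn finally to the shape of the domain of control, defined as in Ref.~\cite{BS} by linear stability alone ($\rho=1$). Let $r\in[r_1,r_2]$ be a bifurcation parameter.

\medskip\noindent
\textbf{(C)} \emph{Consider a continuous family of driven orbits with $d(r)>0$ and $D(r)<1$, all satisfying (ii) with the same $n$. Fix $R\in[0,1)$, and let $K_+$ and $K_-$ be disjoint compact subsets of $[r_1,r_2]\times(0,\infty)$. Then there is a smooth periodic actuator $b(r,t)$ for which the controlled orbit is linearly stable at every $(r,\gamma)\in K_+$ and unstable at every $(r,\gamma)\in K_-$.}

\medskip
To prove this, use the Weierstrass theorem to find a real polynomial $p(r,\gamma)$ that is positive on $K_+$ and negative on $K_-$. With $m=D^{1/(N-1)}<1$ and $\eta_1>0$, put
\[
\chi_1(s,z)=(1+z)(1+mz)(1-mz)^{N-2}-\eta_1\,z\,p\big(r,(1+R)s/2\big),
\]
and let $g^{(1)}(z)=\chi_1(\gamma h(z),z)$. Since $h(-1)=2/(1+R)$, we have $g^{(1)}(-1)=\eta_1p(r,\gamma)$.

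Choose a radius $z_0>1$ such that $Rz_0<1$ and $mz_0<1$ for all $r$. Fix $\eta_1$ so small that, throughout $K_+$, we have $g^{(1)}(1)>0$ and Rouch\'e's theorem gives exactly one zero of $g^{(1)}$ in $|z|<z_0$. That zero must be real and simple. It cannot lie in $[-1,1]$, because $g^{(1)}$ is positive at both endpoints. So on $K_+$ the function $g^{(1)}$ has no zero in $|z|\le1$.

Let $\gamma_{\max}$ be the largest gain occurring in $K_+\cup K_-$, and take $\Delta$ to be the disc with diameter $[0,2\gamma_{\max}/(1+R)]$. It lies in $\operatorname{Re}s\ge0$ and contains all the values $s=\gamma h(z)$ with $|z|\le1$ and $0<\gamma\le\gamma_{\max}$. For $\eta>0$ the function
\[
\tilde\chi(s,z)=\frac{\eta\,\chi_0(z)+s\,\chi_1(s,z)}{\eta+s}
\]
is admissible on $\Delta$. On $K_+$, a zero of $\tilde g_\gamma$ in $|z|\le1$ would satisfy
\[
\gamma h(z)=-\eta\,\chi_0(z)/g^{(1)}(z).
\]
Because $d>0$ and $g^{(1)}(1)>0$, the right side has negative real part in a neighborhood of $z=1$. This neighborhood can be chosen independently of $\eta$ and of $(r,\gamma)\in K_+$. The left side has nonnegative real part, so there is no solution there. Outside that neighborhood the left side is bounded away from zero, while the right side is $O(\eta)$. For small $\eta$ there is therefore no zero.

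On $K_-$ we have $\tilde g_\gamma(-1)<0$ for small $\eta$. By compactness, both properties survive a sufficiently close approximation of $\tilde\chi$, which Section 3 provides. On $K_-$, the relations $g_\gamma(0)=1$ and $g_\gamma(-1)<0$ then give a multiplier below $-1$. This proves (C).

If $K_+$ is a small disc and $K_-$ is a circle around it, the domain has an island that is cut off from the axis $\gamma=0$. Exchanging the two sets gives a hole. Any finite number of each can be prescribed at once, already for $N=2$ and with feedback of the form $b(t)n^T$ considered in Ref.~\cite{BS}. The hypotheses hold, on a short interval of $r$, near any orbit of the damped pendulum with $\mu<-1$, provided that $n$ is not an eigenvector of $U_0^T$. Our actuator is specially designed, however, and we make no claim about the particular amplitude modulation used in that paper.

Taking $K_+$ to be a long vertical segment shows that stability alone can hold over an arbitrarily large ratio of gains. The requirement $\rho<1$ in (A) is therefore essential.

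\section{Conclusions}

In a given dimension and at a given rate of convergence, narrow gain windows for highly unstable orbits are intrinsic to ETDAS. No choice of sensors, actuators or periodic modulation can exceed the width (\ref{w0}) or (\ref{w1}) by more than a constant factor. For generic dissipative or conservative orbits, one input and one measured signal suffice to reach it. Holes and islands, on the other hand, can occur freely, so tracing the stability boundary outward from $\gamma=0$ can miss part of the domain of control.

We have not optimized the constants. The bound (A) holds for all orbits, but we have not shown that it is sharp uniformly as $D\to\infty$. The controllers in (B) and (C) may need very strong, short pulses, and the optimal width under a bound on the amplitude of $M$ remains to be determined.

\end{document}
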